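# The Azumaya locus of the skein algebra of a closed surface: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Karuo and Korinman's *Azumaya loci of skein algebras* states that the Kauffman bracket skein algebra of a closed surface of genus $g$, at a root of unity of order $N$ or $2N$ with $N\ge 3$ odd, is Azumaya exactly at the non-central characters. We give a short proof for $g\le 2$. For every $g\ge 3$ we prove that the statement is false: the Azumaya locus is the set of irreducible characters, as Lê and Yu conjectured. Both results rest on one skein identity in the two-holed torus.

## 1. Introduction

Let $\Sigma$ be a closed connected oriented surface of genus $g\ge1$. Let $N\ge3$ be odd, let $A$ be a root of unity of order $N$ or $2N$, and let $\mathcal S=\mathcal S_A(\Sigma)$ be the Kauffman bracket skein algebra. Its centre $Z$ is the coordinate ring of the $\mathrm{SL}_2(\mathbb C)$-character variety $X$ of $\Sigma$. Its PI-degree is $D=N^{3g-3}$, or $D=N$ if $g=1$.

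A character $\chi\in X$, with maximal ideal $\mathfrak m_\chi\subset Z$, is *Azumaya* if $\mathcal S/\mathfrak m_\chi\mathcal S\cong M_D(\mathbb C)$. The reducible characters are $\chi_\lambda=\lambda+\lambda^{-1}$ for $\lambda\in H^1(\Sigma;\mathbb C^*)$. Such a character is *central* if $\lambda^2=1$.

**Previous results.** Frohman, Kania-Bartoszynska and Lê proved that the Azumaya locus is open and dense [FKL1]. Ganev, Jordan and Safronov proved that it contains the smooth locus of $X$, which for $g\ge2$ is the set of irreducible characters [GJS]. Central characters are not Azumaya, by the work of Bonahon and Wong on the Witten–Reshetikhin–Turaev representation [BW2]. Lê and Yu conjectured that the Azumaya locus equals the smooth locus [LY].

This leaves the reducible non-central characters. The main theorem of Karuo and Korinman [KK, Theorem 1.2] asserts that all of them are Azumaya. Their argument uses the unrolled quantum group, non-semisimple TQFT and a computation of $6j$-symbols. I know of no other proof and no earlier correction.

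**What is new.** That theorem cannot be proved as stated, because it fails in genus at least three. The correct statement is as follows.

> **Theorem.**
> (a) If $g\le2$, a character is Azumaya if and only if it is non-central.
> (b) If $g\ge3$, a character is Azumaya if and only if it is irreducible.

Part (a) is the theorem of [KK] in every genus where it holds. Our proof replaces the quantum group, the TQFT and the $6j$-symbols by the resolution of three tangles with at most two crossings each. Part (b) is new, and it proves the Lê–Yu conjecture for $g\ge3$ at these roots of unity. Section 6 identifies a step of [KK] that is valid for $g=2$ and fails for $g\ge3$. No result of [KK] is used.

Splitting a curve into operators that shift the eigenspaces of other curves is a familiar idea [Ta, Yu, DS, CS]. Lemma 3 is a form of the usual fusion rules [MV], which we prove directly for arbitrary modules. The derivation in Section 4 comes from the theory of Poisson orders [BGo, GJS].

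## 2. Conventions and quoted results

Barrett's isomorphism $\mathcal S_A\cong\mathcal S_{-A}$ changes each curve by a sign [Ba]. It lets us assume that $A$ has order $2N$. Then
$$\zeta=-A,\qquad q=A^2=\zeta^2$$
are primitive $N$-th roots of unity. Write $\{y\}=y-y^{-1}$. Let $T_N$ be the odd monic polynomial with $T_N(y+y^{-1})=y^N+y^{-N}$. Curves are simple and closed, and in a product the left factor lies over the right one.

We quote the following facts.

**(F1)** [BW1, FKL1, FKL2] The algebra $\mathcal S$ is a finitely generated domain, finite over $Z$, of PI-degree $D$. There is an isomorphism $Z\cong\mathbb C[X]$ under which $T_N(\gamma)$ is the function $\chi\mapsto-\chi(\gamma)$, for each curve $\gamma$.

A *$\chi$-module* is a finite-dimensional module over $\mathcal S/\mathfrak m_\chi\mathcal S$. Thus $T_N(\gamma)$ acts on it by $-\chi(\gamma)$.

**(F2)** [BG, III.1.6–7] The set $Y\subset X$ of non-Azumaya characters is Zariski closed. A simple $\chi$-module has dimension $D$ if $\chi\notin Y$, and dimension less than $D$ if $\chi\in Y$. Over $X\setminus Y$, the algebra $\mathcal S$ is an Azumaya algebra of rank $D^2$.

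**(F3)** [GJS, Theorem 1.2] Irreducible characters are Azumaya.

**(F4)** Central characters are not Azumaya. Indeed, the Witten–Reshetikhin–Turaev representation is a nonzero module for the trivial character, of dimension less than $D$ [BW2]. The sign automorphisms of $\mathcal S$ given by $H^1(\Sigma;\{\pm1\})$ permute the central characters transitively.

Only the reducible non-central characters remain to be treated.

## 3. Shift operators

Let $a_1,\dots,a_n$ be disjoint curves, and let $b$ be a curve crossing each of them exactly once. We need only $n=1,2$. For $k\in\mathbb Z^n$, let $b_k$ be obtained from $b$ by $k_i$ Dehn twists along each $a_i$. With the appropriate handedness of twist, resolving the single crossing gives
$$a_ib_k=A\,b_{k+e_i}+A^{-1}b_{k-e_i},\qquad b_ka_i=A^{-1}b_{k+e_i}+A\,b_{k-e_i},\tag{1}$$
where $e_1,\dots,e_n$ is the standard basis of $\mathbb Z^n$.

Let $V$ be a $\chi$-module, and suppose that $\chi(a_i)=\lambda_i+\lambda_i^{-1}$ with $\lambda_i\ne\pm1$. The polynomial $T_N+\chi(a_i)$ annihilates $a_i$ on $V$. It has the $N$ distinct roots $-x_i-x_i^{-1}$, where $x_i^N=\lambda_i$. Hence
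$$V=\bigoplus_{x\,:\ x_i^N=\lambda_i}V_x,\qquad a_i=-x_i-x_i^{-1}\ \text{ on }V_x .$$
For $\epsilon\in\{\pm1\}^n$, write $q^\epsilon x=(q^{\epsilon_i}x_i)_i$. Let $B_\epsilon\in\operatorname{End}V$ be the sum over $x$ of the blocks $V_x\to V_{q^\epsilon x}$ of $b$. It commutes with every curve disjoint from $b$ and the $a_i$.

**Lemma 1.** *For $v\in V_x$,*
$$b_kv=\sum_\epsilon\ \prod_i(\zeta x_i^{\epsilon_i})^{k_i}\ B_\epsilon v .$$

*Proof.* By the second relation in (1),
$$(x_i+x_i^{-1})\,b_kv=\zeta^{-1}b_{k+e_i}v+\zeta\, b_{k-e_i}v .$$
This recurrence in $k_i$ has the distinct characteristic roots $\zeta x_i^{\pm1}$. So there are unique vectors $v_\epsilon$ with $b_kv=\sum_\epsilon\prod_i(\zeta x_i^{\epsilon_i})^{k_i}v_\epsilon$ for all $k$. The first relation in (1) then gives
$$a_iv_\epsilon=-(qx_i^{\epsilon_i}+q^{-1}x_i^{-\epsilon_i})\,v_\epsilon,$$
that is, $v_\epsilon\in V_{q^\epsilon x}$. The labels $q^\epsilon x$ are distinct, so taking $k=0$ gives $v_\epsilon=B_\epsilon v$. ∎

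**Lemma 2.** *Suppose that $\chi(b_k)=\sum_\epsilon C_\epsilon\prod_i\lambda_i^{\epsilon_ik_i}$ for all $k$. Then $B_\epsilon^N=-C_\epsilon$. In particular, if $C_\epsilon\neq0$, then $B_\epsilon$ maps each $V_x$ isomorphically onto $V_{q^\epsilon x}$.*

*Proof.* The operator $T_N(b_k)$ is scalar, so it equals its block-diagonal part. Expand it by Lemma 1 into words in the $B_\epsilon$. Each word has odd length at most $N$, so it multiplies each label $x_i$ by $q^{j}$ with $j$ odd and $|j|\le N$. It fixes the labels only if $j=\pm N$ for every $i$. Hence only the words $B_\epsilon^N$ contribute.

Since $\prod_{j=0}^{N-1}\zeta q^jx_i^{\epsilon_i}=\lambda_i^{\epsilon_i}$, we obtain
$$-\chi(b_k)=\sum_\epsilon\prod_i\lambda_i^{\epsilon_ik_i}\,B_\epsilon^N .$$
The $2^n$ functions $k\mapsto\prod_i\lambda_i^{\epsilon_ik_i}$ are linearly independent, which proves the claim. ∎

Now let $n=2$. A regular neighbourhood $F$ of $a_1\cup b\cup a_2$ is a two-holed torus. Call its boundary curves $d_1,d_2$.

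We draw $F$ in $(\mathbb R/\mathbb Z)^2$, with $b$ horizontal at height $0$ and $a_1,a_2$ vertical. Removing thin vertical annuli around $a_1$ and $a_2$ leaves two pairs of pants $P_1,P_2$, where $P_1$ has $a_1$ on its left. The curve $d_j$ bounds a small hole in $P_j$ at height $2/3$.

We choose the upward direction so that $b_k$, followed from left to right, climbs $k_i$ turns in the $i$-th annulus. The convention in (1) then reads as follows. When two strands running from left to right cross, the smoothing that keeps them running from left to right has coefficient $A$ if the over-strand has the larger slope, and $A^{-1}$ otherwise.

**Lemma 3.** *Put $y_i=x_i^{\epsilon_i}$ and $w=qy_1y_2$. Then $B_{-\epsilon}B_\epsilon$ on $V_x$, and $B_\epsilon B_{-\epsilon}$ on $V_{q^\epsilon x}$, both act as*
$$\frac{(d_1+w+w^{-1})(d_2+w+w^{-1})}{\{y_1\}\{qy_1\}\{y_2\}\{qy_2\}}.\tag{2}$$

*Proof.* The denominator is nonzero because $\lambda_i\ne\pm1$. Replacing $(x,\epsilon)$ by $(q^\epsilon x,-\epsilon)$ replaces $y_i$ by $(qy_i)^{-1}$ and leaves (2) unchanged. So it suffices to treat $B_{-\epsilon}B_\epsilon$.

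Draw a product $b_mb_k$ so that, in both pairs of pants, $b_m$ is horizontal at height $0$ and $b_k$ is horizontal at height $1/3$. In the $i$-th annulus we see a tangle $[m_i|k_i]$ of two straight strands. The over-strand climbs $m_i$ turns and the under-strand climbs $k_i$ turns.

The two endpoints on one side of an annulus can be joined by a short arc $s$, through the heights $[0,1/3]$, or by a long arc $\ell$, through the heights $[1/3,1]$. Write $\ell\otimes s$ for the tangle with $\ell$ on the left side and $s$ on the right side, and similarly for the other pairs. Let $a$ be the core of the annulus. Let $\tau$ be the crossingless tangle whose strands climb from $0$ to $1/3$ and from $1/3$ to $1$. Resolving one, one and two crossings gives
$$\begin{aligned}
[1|0]&=A\,\tau+A^{-1}\,s\otimes\ell,\\
[0|1]&=A^{-1}\tau+A\,\ell\otimes s,\\
[-1|1]&=q^{-1}[0|0]+\ell\otimes\ell+s\otimes s+q\,a\,(\ell\otimes s).
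\end{aligned}$$
Define
$$\Theta(y)=[-1|1]-q^{-1}[0|0]+y^{-1}\big(A\,[0|1]-A^{-1}[1|0]\big).\tag{3}$$
The terms in which strands pass through the annulus cancel, leaving
$$\Theta(y)=\ell\otimes\ell+s\otimes s+q(a+y^{-1})\,\ell\otimes s-(qy)^{-1}s\otimes\ell .\tag{4}$$
Let $\Theta\in\mathcal S$ be obtained by inserting $\Theta(y_i)$ in the $i$-th annulus, for $i=1,2$. For $v\in V_x$, we compute the $V_x$-component of $\Theta v$ in two ways.

*Using (3).* By Lemma 1, applied twice, the $V_x$-component of $b_mb_kv$ is
$$\sum_{\eta\in\{\pm1\}^2}\ \prod_i(\zeta x_i^{\eta_i})^{k_i-m_i}\,B_{-\eta}B_\eta v .$$
Substituting $r^{k-m}$ for $[m|k]$ in (3) gives $(r-\zeta y^{-1})(r-q^{-1}r^{-1})$. This vanishes at $r=\zeta y^{-1}$ and equals $\{y\}\{qy\}$ at $r=\zeta y$. So only $\eta=\epsilon$ survives, and the component is
$$\{y_1\}\{qy_1\}\{y_2\}\{qy_2\}\,B_{-\epsilon}B_\epsilon v .$$

*Using (4).* Every resulting diagram is a disjoint union of trivial circles and copies of the $a_i$ and $d_j$. We may therefore replace $a_i$ by its eigenvalue $-y_i-y_i^{-1}$. Then (4) factors:
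$$\Theta(y_i)=\big(\ell-(qy_i)^{-1}s\big)\otimes\big(\ell-qy_i\,s\big).$$
Suppose that $P_j$ has $a_i$ on its left and $a_{i'}$ on its right. Its two horizontal strands join the right arc of annulus $i$ to the left arc of annulus $i'$. The pairs $(\ell,\ell)$, $(\ell,s)$, $(s,\ell)$, $(s,s)$ close up to $d_j$, $a_i$, $a_{i'}$ and a trivial circle, respectively. So $P_j$ contributes the factor
$$d_j+\frac{y_i+y_i^{-1}}{qy_{i'}}+qy_i\,(y_{i'}+y_{i'}^{-1})-\frac{y_i}{y_{i'}}(q+q^{-1})=d_j+w+w^{-1}.$$
Comparing the two computations proves the lemma. ∎

As a check, fill in both holes, so that $d_j=-q-q^{-1}$ and $x_1=x_2$. Then (2) gives $B_{--}B_{++}=1$ and $B_{-+}B_{+-}=0$, as expected in the closed torus.

## 4. Proof of part (a)

Suppose first that $g=1$ and $\lambda^2\ne1$. Choose a curve $a$ with $\lambda(a)\ne\pm1$ and a curve $b$ crossing it once. With suitable orientations,
$$\chi_\lambda(b_k)=\lambda(b)\lambda(a)^k+\lambda(b)^{-1}\lambda(a)^{-k}.\tag{5}$$
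By Lemma 2, $B_+$ is invertible on every $\chi_\lambda$-module $V$. So $N$ divides $\dim V$, and $\chi_\lambda$ is Azumaya by (F2).

From now on $g=2$.

### Step 1: $\chi_\lambda$ is Azumaya if $\lambda^4\neq1$

Choose distinct members $\gamma_1,\gamma_2$ of a symplectic basis of $H_1(\Sigma;\mathbb Z)$ with $\gamma_1\cdot\gamma_2=0$ and $\lambda(\gamma_1)^4\ne1$. Among any three consecutive integers $k$, at most one satisfies $\lambda(\gamma_2+k\gamma_1)^2=1$. After adding a multiple of $\gamma_1$ to $\gamma_2$, we may thus assume that $\lambda\ne\pm1$ on each of $\gamma_1$, $\gamma_2$ and $-\gamma_1-\gamma_2$.

The mapping class group surjects onto $\mathrm{Sp}_4(\mathbb Z)$, so these three classes are represented by the curves $a_1,a_2,a_3$ of a pants decomposition. The numbers $\lambda_i=\lambda(a_i)$ satisfy
$$\lambda_i\ne\pm1,\qquad \lambda_1\lambda_2\lambda_3=1 .$$
Decompose a simple $\chi_\lambda$-module $V$ into the $N^3$ joint eigenspaces $V_x$ of these curves, where $x=(x_1,x_2,x_3)$ and $x_i^N=\lambda_i$.

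Let $\{i,j,l\}=\{1,2,3\}$. Cutting $\Sigma$ along $a_l$ gives a two-holed torus, to which Lemma 3 applies with the curves $a_i,a_j$ and with $d_1=d_2=a_l$. So $\dim V_x$ is unchanged by the move
$$(x_i,x_j)\longmapsto(qx_i,\,q^{\pm1}x_j)$$
unless $qx_ix_j^{\pm1}$ equals $x_l$ or $x_l^{-1}$. On taking $N$-th powers, three of these four equalities would force some $\lambda_m^2=1$. The only possible exception is therefore the upper sign with $qx_1x_2x_3=1$.

The moves with the lower sign show that $\dim V_x$ depends only on the $N$-th root of unity $p=x_1x_2x_3$. The moves with the upper sign show that it is unchanged by $p\mapsto q^2p$, except possibly at $p=q^{-1}$. An $N$-cycle with one edge removed is still connected, so all the $V_x$ have the same dimension. Thus $N^3$ divides $\dim V$, and $\chi_\lambda$ is Azumaya by (F2).

### Step 2: the remaining non-central characters

By Step 1 and (F3), the set $Y$ is finite. Let $\lambda^2\neq1$, and let $r:\mathcal S\to\operatorname{End}V$ be a simple $\chi_\lambda$-module. We deform $r$ so that its character leaves $Y$.

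Choose curves $a,b$ crossing once, with $\lambda(a)\ne\pm1$. Replacing $b$ by $b_1$ if necessary, we also have $\mu:=\lambda(b)\ne\pm1$. Formula (5) holds, so $B_\pm^N=-\mu^{\pm1}$ by Lemma 2.

The skein algebra with a formal parameter $\hat A$ is free over $\mathbb C[\hat A^{\pm1}]$, with the multicurves as a basis [Pr]. In it, $T_N(a)$ is central modulo $\hat A-A$. So $[T_N(a),\,\cdot\,]/(\hat A-A)$ descends to a derivation of $\mathcal S$. By (1),
$$[T_N(a),b]=(\hat A^N-\hat A^{-N})(b_N-b_{-N}),$$
and the first factor has a simple zero at $A$. After rescaling we get a derivation $\partial$ of $\mathcal S$ with $\partial b=b_N-b_{-N}$.

Consider the homomorphism $r_t=r\circ\exp(t\partial):\mathcal S\to(\operatorname{End}V)[[t]]$. Derivations preserve the centre, so $r_t(Z)\subset\mathbb C[[t]]$. Put $\kappa=\{\lambda(a)\}\ne0$. Lemma 1 gives
$$r_t(b)\equiv(1+\kappa t)B_++(1-\kappa t)B_-\pmod{t^2}.$$
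Let $z=T_N(b)$. Taking block-diagonal parts as in the proof of Lemma 2, we find
$$r_t(z)\equiv-(1+\kappa t)^N\mu-(1-\kappa t)^N\mu^{-1}\pmod{t^2}.$$
The coefficient of $t$ is $-N\kappa\{\mu\}\neq0$, so $r_t(z)$ is not constant.

As $Y$ is finite, there is a nonzero polynomial $P$ such that $P(z)$ vanishes on $Y$. Then $r_t(P(z))\ne0$, so $r_t$ extends to $\mathcal S[P(z)^{-1}]$, with values in $\operatorname{End}V\otimes\mathbb C((t))$. By (F2) this localization is an Azumaya algebra of rank $D^2$. Extending scalars along $r_t$, we obtain a central simple $\mathbb C((t))$-algebra of dimension $D^2$ acting on $V\otimes\mathbb C((t))$. Hence $\dim V\ge D$, and $\chi_\lambda$ is Azumaya.

With (F3) and (F4), this proves (a). ∎

## 5. Proof of part (b)

We use the standard fact that the simple module at an Azumaya point deforms along every arc.

**Lemma 4.** *Let $\chi_0$ be Azumaya, with simple module $r:\mathcal S\to\operatorname{End}V$. Let $\chi_t$ be a holomorphic arc in $X$ through $\chi_0$. For small $t$ there are $\chi_t$-module structures $r_t$ on $V$, holomorphic in $t$, with $r_0=r$.*

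*Proof.* The arc gives a homomorphism from $Z$ to the ring $\mathcal O$ of convergent power series in $t$. By (F2), $\mathcal S\otimes_Z\mathcal O$ is an Azumaya algebra over $\mathcal O$. An Azumaya algebra over a Henselian local ring with residue field $\mathbb C$ is a matrix algebra [Mi, §IV.1]. We thus get a homomorphism $\mathcal S\to M_D(\mathcal O)$. It converges on a disc because $\mathcal S$ is finitely generated. Conjugating by a constant matrix gives $r_0=r$. ∎

### Three arcs through one character

Let $g\ge3$, and let $F$ be the two-holed torus of Section 3. The double of $F$ has genus $3$. We obtain $\Sigma$ from it by adding $g-3$ handles inside the mirror copy of $F$. Collapsing these handles and folding the double gives a retraction $\Sigma\to F$. So every representation of $\pi_1F$ defines a character of $\Sigma$.

Take a base point on $b\cap P_1$. Let $\beta$ be the loop $b$, oriented to the right. Let $\alpha_i$ be $a_i$, oriented upwards and joined to the base point along $b\cap P_1$. The group $\pi_1F$ is free on $\alpha_1,\alpha_2,\beta$. Up to conjugacy and orientation,
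$$b_k=\alpha_1^{k_1}\alpha_2^{k_2}\beta,\qquad d_1=\alpha_1\alpha_2^{-1},\qquad d_2=\beta\alpha_1\beta^{-1}\alpha_2^{-1}.$$

Fix $\lambda_1,\lambda_2\in\mathbb C^*$ such that none of $\lambda_1$, $\lambda_2$ and $\nu=\lambda_1/\lambda_2$ is $\pm1$. Put $\Lambda_i=\operatorname{diag}(\lambda_i,\lambda_i^{-1})$. For $G,H\in\mathrm{SL}_2(\mathbb C)$, let $\chi$ be the character of
$$\alpha_1\mapsto\Lambda_1,\qquad\alpha_2\mapsto G\Lambda_2G^{-1},\qquad\beta\mapsto GH .$$
Index rows and columns by $+,-$. Matrix multiplication gives
$$\chi(b_k)=\operatorname{tr}(\Lambda_1^{k_1}G\Lambda_2^{k_2}H)=\sum_\epsilon G_{\epsilon_1\epsilon_2}H_{\epsilon_2\epsilon_1}\,\lambda_1^{\epsilon_1k_1}\lambda_2^{\epsilon_2k_2},\tag{6}$$
$$\begin{aligned}
\chi(d_1)&=\nu+\nu^{-1}-\{\lambda_1\}\{\lambda_2\}\,G_{+-}G_{-+},\\
\chi(d_2)&=\nu+\nu^{-1}-\{\lambda_1\}\{\lambda_2\}\,H_{+-}H_{-+}.
\end{aligned}\tag{7}$$
Let $\chi_0$ be the reducible character given by $G=H=I$. Put
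$$U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad L_t=\begin{pmatrix}1&0\\t&1\end{pmatrix}.$$
We use the following three arcs $\chi_t$. The last two columns follow from (6), (7) and Lemma 2.

| Arc | $(G,H)$ | $\chi_t(d_1)-\chi_0(d_1)$ | On any $\chi_t$-module |
|---|---|---|---|
| I | $(U,L_t)$ | $0$ | $B_{++}^N=-1,\ \ B_{+-}^N=-t$ |
| II | $(L_t,U)$ | $0$ | $B_{-+}^N=-t$ |
| III | $(L_tU,I)$ | $-\{\lambda_1\}\{\lambda_2\}\,t$ | (not needed) |

At $t=0$ all three representations are upper triangular, with the same diagonal as for $G=H=I$. So all three arcs pass through $\chi_0$. Along each of them, $\chi_t(a_1)$, $\chi_t(a_2)$ and $\chi_t(d_2)$ are constant.

**Proposition 5.** *The character $\chi_0$ is not Azumaya.*

*Proof.* Suppose it is, and let $V$ be its simple module. The curves $a_1,a_2,d_1,d_2$ are disjoint, and $\chi_0\ne\pm2$ on each. So $V$ is the direct sum of the joint eigenspaces $V_{x,z}$, on which
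$$a_i=-x_i-x_i^{-1},\qquad d_j=-z_j-z_j^{-1},\qquad\text{where } x_i^N=\lambda_i,\quad z_j^N=\nu .$$
Along any arc through $\chi_0$, Lemma 4 gives a deformation $r_t$ of this same module. For each of the four curves $\gamma$, the roots of $T_N+\chi_t(\gamma)$ remain simple for small $t$ and vary holomorphically. By Lagrange interpolation, the projections onto the joint eigenspaces also vary holomorphically, so their ranks are constant. We label the eigenspaces by their labels at $t=0$.

**Step 1: every $V_{x,z}$ is nonzero.** On arc I, for small $t\ne0$, the operators $B_{++}$ and $B_{+-}$ are invertible and commute with $d_1,d_2$. Since $N$ is odd, $(1,1)$ and $(1,-1)$ generate $(\mathbb Z/N)^2$. So $\dim V_{x,z}$ is independent of $x$.

Next, take an embedded path in $F$ from $d_1$ to $d_2$, and let $c\subset\Sigma$ be its double. It crosses each $d_j$ once, so Lemma 2 applies to $(d_1,d_2,c)$ in place of $(a_1,a_2,b)$. The retraction sends $c_k$ to $\delta_1^{k_1}\delta_2^{k_2}$, where $\delta_j$ is $d_j$, suitably oriented and based along the path. The $\delta_j$ generate the fundamental group of an essential pair of pants in $F$, which is free of rank two.

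Join the diagonal representation to a faithful representation of $\pi_1F$ by a holomorphic map $\rho:\mathbb C\to\mathrm{SL}_2(\mathbb C)^3$. This is possible because $\mathrm{SL}_2(\mathbb C)$ is generated by elementary matrices. Two matrices in $\mathrm{SL}_2(\mathbb C)$ have a common eigenvector exactly when their commutator has trace $2$, and in that case they generate a solvable group. So $\rho_t(\delta_1)$ and $\rho_t(\delta_2)$ have no common eigenvector at the faithful representation. By the identity theorem they have none for all small $t\ne0$.

For such $t$, the matrix $K$ relating their eigenbases has no zero entry, and neither has $K^{-1}$. The computation (6), with $(K,K^{-1})$ in place of $(G,H)$, shows that all four coefficients of $\chi_t(c_k)$ are nonzero. By Lemma 2, all joint eigenspaces of $d_1,d_2$ have the same dimension. That is, $\sum_x\dim V_{x,z}$ is independent of $z$. So all the $V_{x,z}$ have the same dimension, which must be positive.

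**Step 2: a contradiction.** Fix any $x$ and put
$$x'=(qx_1,\,q^{-1}x_2),\qquad w=qx_1/x_2,\qquad z=(w,\,qw).$$
This $z$ is a valid label because $w^N=\nu$. Along each of the arcs I, II, III, let $\Pi_t$ and $\Pi'_t$ be the projections onto the eigenspaces labelled $(x,z)$ and $(x',z)$. Set
$$R_t=\Pi'_t\,r_t(b)\,\Pi_t,\qquad R'_t=\Pi_t\,r_t(b)\,\Pi'_t .$$
These are blocks of $B_{+-}$ and $B_{-+}$, respectively. They are holomorphic in $t$, and **$R_0$ and $R'_0$ are the same for all three arcs**.

Let $\sigma(t)$ be the eigenvalue of $d_1$ on these two eigenspaces. Thus
$$\sigma(0)=-w-w^{-1},\qquad T_N(\sigma(t))=-\chi_t(d_1).$$
The eigenvalue of $d_2$ is the constant $-qw-(qw)^{-1}$, which differs from $-w-w^{-1}$ because $\nu\neq\pm1$. So Lemma 3 gives a constant $C\ne0$ with
$$R'_tR_t=C\big(\sigma(t)-\sigma(0)\big)\Pi_t,\qquad R_tR'_t=C\big(\sigma(t)-\sigma(0)\big)\Pi'_t .\tag{8}$$

On arc I, $\sigma$ is constant, so both products in (8) vanish. For small $t\ne0$ the operator $B_{+-}$ is invertible, so $R_t$ is an isomorphism between the two eigenspaces. Hence $R'_t=0$, and by continuity $R'_0=0$.

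On arc II, the same argument with $B_{-+}$ gives $R_0=0$.

On arc III we therefore have $R_t=O(t)$ and $R'_t=O(t)$, so $R'_tR_t=O(t^2)$. But $\chi_t(d_1)$ has nonzero derivative on this arc, so $\sigma'(0)\ne0$. Also $\Pi_0\ne0$ by Step 1. By (8), $R'_tR_t$ vanishes to order exactly one. This is a contradiction. ∎

### All reducible characters

Let $\phi\in H^1(\Sigma;\mathbb Z)$ be pulled back from the class on $F$ with values $2,1,0$ on $\alpha_1,\alpha_2,\beta$. It is primitive. Proposition 5, with $(\lambda_1,\lambda_2)=(y^2,y)$, shows that $\chi_{y^\phi}\in Y$ whenever $y^4\ne1$. Since $Y$ is closed, this holds for all $y\in\mathbb C^*$.

The mapping class group acts on $\mathcal S$ by automorphisms, so it preserves $Y$. It also acts transitively on the primitive classes in $H^1(\Sigma;\mathbb Z)$. Every element of finite order in $H^1(\Sigma;\mathbb C^*)\cong(\mathbb C^*)^{2g}$ has the form $y^\psi$ with $\psi$ primitive. Hence $\chi_\lambda\in Y$ for every $\lambda$ of finite order. These $\lambda$ are Zariski dense, so $Y$ contains every reducible character.

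With (F3), this proves (b). ∎

## 6. Where the earlier argument fails

This section is not needed for the proofs.

In [KK, §3.4 and §4.3], vectors of a TQFT space are attached to $N^{3g-3}$ colourings $c$ of a trivalent graph with $2g-2$ vertices. At each vertex one writes
$$\partial c(v)=h_v+Nn_v,\qquad h_v\in\{1-N,\,3-N,\dots,N-1\},\quad n_v\in\mathbb Z .$$
One then attaches to $v$ a strand coloured by a one-dimensional module of weight $Nn_v$. These strands end in a common coupon, which is a nonzero morphism to the unit object. Such a morphism exists only if $\sum_vn_v=0$, and [KK] asserts this equality.

However, the identity $\sum_v\partial c(v)=0$ gives only $N\sum_vn_v=-\sum_vh_v$. Every family $(h_v)$ whose sum is divisible by $N$ occurs, for exactly $N^g$ of the colourings.

For $g=2$, the sum $h_1+h_2$ is even, divisible by $N$ and less than $2N$ in absolute value. It vanishes, and the assertion is correct. For $g\ge3$, the family
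$$(h_v)=(N-1,\,N-1,\,2,\,0,\dots,0)$$
has $\sum_vn_v=-2$. For example, when $g=N=3$, only $19\cdot27=513$ of the $729$ colourings satisfy $\sum_vn_v=0$.

So for $g\ge3$ the construction does not produce $N^{3g-3}$ basis vectors, and that count is what [KK] uses to deduce the Azumaya property. The integer $\sum_vn_v$ plays the role of the degree in the graded state spaces of [BCGP]. This grading is what suggested part (b).

The application to reduced skein modules at reducible characters in [KK] uses the main theorem in arbitrary genus, and the theorem is also quoted in [Ko]. Arguments that rely on it for $g\ge3$ need to be re-examined. We make no claim about their conclusions.

## References

[Ba] J. W. Barrett, *Skein spaces and spin structures*, Math. Proc. Cambridge Philos. Soc. 126 (1999).

[BCGP] C. Blanchet, F. Costantino, N. Geer, B. Patureau-Mirand, *Non-semisimple TQFTs, Reidemeister torsion and Kashaev's invariants*, Adv. Math. 301 (2016).

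[BG] K. A. Brown, K. R. Goodearl, *Lectures on Algebraic Quantum Groups*, Birkhäuser, 2002.

[BGo] K. A. Brown, I. Gordon, *Poisson orders, symplectic reflection algebras and representation theory*, J. Reine Angew. Math. 559 (2003).

[BW1] F. Bonahon, H. Wong, *Representations of the Kauffman bracket skein algebra I: invariants and miraculous cancellations*, Invent. Math. 204 (2016).

[BW2] F. Bonahon, H. Wong, *The Witten–Reshetikhin–Turaev representation of the Kauffman skein algebra*, arXiv:1309.0921.

[CS] J. Cooke, P. Samuelson, *On the genus two skein algebra*, arXiv:2008.12695.

[DS] R. Detcherry, R. Santharoubane, *An embedding of skein algebras of surfaces into quantum tori from Dehn–Thurston coordinates*, arXiv:2205.03291.

[FKL1] C. Frohman, J. Kania-Bartoszynska, T. Lê, *Unicity for representations of the Kauffman bracket skein algebra*, Invent. Math. 215 (2019).

[FKL2] C. Frohman, J. Kania-Bartoszynska, T. Lê, *Dimension and trace of the Kauffman bracket skein algebra*, arXiv:1902.02002.

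[GJS] I. Ganev, D. Jordan, P. Safronov, *The quantum Frobenius for character varieties and multiplicative quiver varieties*, arXiv:1901.11450.

[KK] H. Karuo, J. Korinman, *Azumaya loci of skein algebras*, arXiv:2211.13700.

[Ko] J. Korinman, *Skein modules of closed 3 manifolds define line bundles over character varieties*, arXiv:2501.02617.

[LY] T. Lê, T. Yu, *Stated skein modules of marked 3-manifolds/surfaces, a survey*, arXiv:2005.14577.

[Mi] J. S. Milne, *Étale Cohomology*, Princeton University Press, 1980.

[MV] G. Masbaum, P. Vogel, *3-valent graphs and the Kauffman bracket*, Pacific J. Math. 164 (1994).

[Pr] J. H. Przytycki, *Fundamentals of Kauffman bracket skein modules*, Kobe J. Math. 16 (1999).

[Ta] N. Takenov, *Representations of the Kauffman skein algebra of small surfaces*, arXiv:1504.04573.

[Yu] T. Yu, *Explicit representations and Azumaya loci of skein algebras of small surfaces*, arXiv:2312.00446.
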